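\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

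\begin{document}
\title{Gumbel laws for the maxima and minima of Airy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximum and the minimum over $[0,t]$ of the Airy$_1$ or the Airy$_2$ process converge, after centring and scaling, to independent Gumbel variables. We also find the exact almost sure upper and lower envelopes of all four extrema. This sharpens the first order laws of Basu and Bhattacharjee \cite{BB24}; a limit distribution was previously known for one of the four, the maximum of Airy$_1$ \cite{CP26}. The centrings of the two minima contain the same Pickands type constant. It is defined through a hard edge process that describes the bottom of a deep valley of either Airy process, and we prove that it is strictly smaller than its Brownian counterpart. The proofs combine resolvent estimates for the Airy kernels with correlation inequalities from last passage percolation.
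\end{abstract}
\maketitle

\section{Introduction and main results}
The Airy$_1$ process $\ca_1$ \cite{S05,BFPS07} and the Airy$_2$ process $\ca_2$ \cite{PS02} are the stationary continuous processes that describe KPZ growth from flat and from droplet initial data. Their marginals are $\P(\ca_1(0)\le r)=F_{\rm GOE}(2r)$ and $\P(\ca_2(0)\le r)=F_{\rm GUE}(r)$. Pu \cite{P23} found the first order growth of the maximum of $\ca_1$ on $[0,t]$, and Basu and Bhattacharjee \cite{BB24} did so for the maxima and minima of both processes. In the notation of the next two theorems, the maximum is $(1+o(1))v$ and the minimum is $-(1+o(1))w$ almost surely. Bhattacharjee and Pu \cite{BP25} then computed the macroscopic dimensions of the level sets. Recently Chen and Pu \cite{CP26} proved a Gumbel law for the maximum of $\ca_1$, and observed that it can also be deduced from the persistence estimates of Ferrari and Liu \cite{FL24}. Here we obtain the limit laws of all four extrema.

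Below, $\zeta$ is the Riemann zeta function, $\ch\in(0,1)$ is the constant defined in Theorem \ref{t:valley}, and a standard Gumbel variable has distribution function $\exp(-e^{-x})$. We begin with Airy$_2$.

\begin{theorem}\label{t:airy2}
Let $v=(\frac34\log t)^{2/3}$ and $w=(12\log t)^{1/3}$. As $t\to\infty$, the variables
\begin{enumerate}
\item $\displaystyle 2v^{1/2}\Big(\max_{0\le s\le t}\ca_2(s)-v\Big)+\frac12\log v+\log(4\pi)$,
\item $\displaystyle \frac{w^2}{4}\Big(-\min_{0\le s\le t}\ca_2(s)-w\Big)-\frac{31}{8}\log w-\log\big(2^{-95/24}e^{\zeta'(-1)}\ch\big)$
\end{enumerate}
converge jointly in distribution to two independent standard Gumbel variables.
\end{theorem}

For Airy$_1$ the centring of the minimum has an extra term, but the constant $\ch$ is the same.

\begin{theorem}\label{t:airy1}
Let $v=(\frac{3}{4\sqrt2}\log t)^{2/3}$ and $w=(3\log t)^{1/3}$. As $t\to\infty$, the variables
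\begin{enumerate}
\item $\displaystyle (8v)^{1/2}\Big(\max_{0\le s\le t}\ca_1(s)-v\Big)-\frac14\log (2v)+\frac12\log\pi$,
\item $\displaystyle w^2\Big(-\min_{0\le s\le t}\ca_1(s)-w\Big)+\frac23w^{3/2}-\frac{63}{16}\log w-\frac29-\log\big(2^{-7/24}e^{\zeta'(-1)/2}\ch\big)$
\end{enumerate}
converge jointly in distribution to two independent standard Gumbel variables.
\end{theorem}

The convergence of the variable in Theorem \ref{t:airy1}, (i) alone is \cite[Theorem 1.1]{CP26}. To our knowledge the other three limits, the independence, and Theorems \ref{t:valley} and \ref{t:as} below are new.

\subsection{One point tails}
Throughout, $\beta\in\{1,2\}$, $\ca=\ca_\beta$, $F(r)=\P(\ca(0)\le r)$, and $X$ is either $\ca$ or $-\ca$. We write
\[
p(u)=\P(X(0)>u),\qquad M(t)=\max_{0\le s\le t}X(s).
\]
The table gives the Tracy--Widom tails as $u\to\infty$ (see \cite{BBD08}) and defines a scale $\lambda=\lambda(u)$.
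\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|l}
X&\lambda(u)&p(u)\sim\\ \hline
\ca_2&2u^{1/2}&(16\pi)^{-1}u^{-3/2}\exp(-\frac43u^{3/2})\\
-\ca_2&u^2/4&2^{1/24}e^{\zeta'(-1)}u^{-1/8}\exp(-\frac1{12}u^3)\\
\ca_1&(8u)^{1/2}&(4\sqrt\pi)^{-1}(2u)^{-3/4}\exp(-\frac{4\sqrt2}3u^{3/2})\\
-\ca_1&u^2&2^{-7/24}e^{\zeta'(-1)/2}u^{-1/16}\exp(-\frac13u^3-\frac23u^{3/2})
\end{array}
\]

\subsection{The bottom of a deep valley}
Let $\varphi_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Given an entire function $k$ on $\C^2$, times $0<t_1<\dots<t_n$ and levels $y_1,\dots,y_n$, define matrix kernels
\[
\mathbf W_{ij}(x,y)=\one_{i<j}\,\varphi_{t_j-t_i}(x-y),\qquad
\mathbf T[k]_{ij}(x,y)=\int_{-\infty}^0\int_\R k(x+\ii v,w)\varphi_{t_i}(v)\varphi_{t_j}(w-y)\,dv\,dw .
\]
Let $\mathsf D(k;\mathbf t,\mathbf y)$ be the Fredholm series of $\det(I+\mathbf W-\mathbf T[k])$ on $\bigoplus_iL^2(y_i,\infty)$. It converges for every $k$ that we use (Lemma \ref{l:cont}). Put
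\[
\mathsf B(z,w)=\int_0^1\mathsf f(\alpha z)\mathsf f(\alpha w)\,d\alpha,\qquad \mathsf f(z)=\sum_{n\ge0}\frac{z^n}{(n!)^2}.
\]
Thus $\frac14\mathsf B(-x/4,-y/4)$ is the hard edge Bessel kernel of index $0$.

\begin{theorem}\label{t:valley}
Let $X=-\ca$, with $\beta=1$ or $\beta=2$.
\begin{enumerate}
\item Conditionally on $\ca(0)\le-u$, the process $\lambda(\ca(t\lambda^{-2})+u)$, $t>0$, converges in finite dimensional distributions as $u\to\infty$. The limit $\cy$ does not depend on $\beta$, and
\[
\P(\cy(t_i)\le y_i,\ 1\le i\le n)=\mathsf D(\mathsf B;\mathbf t,\mathbf y).
\]
\item The limit $\ch:=\lim_{\delta\downarrow0}\delta^{-1}\P(\cy(k\delta)>0\text{ for all }k\ge1)$ exists in $(0,\infty)$.
\item We have $\ch<1$.
\end{enumerate}
\end{theorem}

For high peaks the analogous constant is the Pickands constant of Brownian motion, which equals $1$. So, although the Airy processes are locally Brownian, the Brownian prediction for the frequency of deep valleys is wrong. We do not have a closed form for $\ch$. The lower tail limit of the KPZ fixed point is mentioned as an open problem in \cite{LZ25}; part (i) concerns only its spatial profile on one side of the conditioned point.

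\subsection{Almost sure envelopes}
Set
\begin{equation}\label{e:mu}
\mu(u)=H\lambda(u)^2p(u),\qquad\text{where $H=1$ if $X=\ca$, and $H=\ch$ if $X=-\ca$.}
\end{equation}
This is the rate at which $X$ makes excursions above $u$ (Theorem \ref{t:exp}). The next theorem gives the sharp form of the almost sure laws in \cite[Theorems 1.1 and 1.2]{BB24}.

\begin{theorem}\label{t:as}
Let $X$ be any of $\pm\ca_1,\pm\ca_2$.
\begin{enumerate}
\item Let $f$ be nondecreasing with $f(t)\to\infty$. The probability that $M(t)>f(t)$ for arbitrarily large $t$ is $0$ if $\int^\infty\mu(f(t))\,dt<\infty$, and is $1$ otherwise.
\item Almost surely, $\limsup_{t\to\infty}t\mu(M(t))/\log\log t=1$.
\end{enumerate}
In particular, if $\cg(t)$ is any of the four variables in Theorems \ref{t:airy2} and \ref{t:airy1}, then almost surely
\[
\limsup_{t\to\infty}\frac{\cg(t)}{\log\log t}=1,\qquad \liminf_{t\to\infty}\big(\cg(t)+\log\log\log t\big)=0.
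\]
\end{theorem}

\subsection{Airy processes: the facts that are used}
\emph{Last passage percolation} (LPP). Let $\omega_n(x)$, $n\ge0$, $x\in\Z$, be i.i.d.\ Exp$(1)$, and let
\begin{equation}\label{e:lpp}
h_{n+1}(x)=\max_{y\in\{x-1,x\}}\big(h_n(y)+\omega_n(y)\big).
\end{equation}
As $N\to\infty$, the process $2^{-4/3}N^{-1/3}\big(h_{2N}(N-\lfloor s(2N)^{2/3}\rfloor)-4N\big)$ converges weakly. The limit is $2^{1/3}\ca_1(2^{-2/3}s)$ if $h_0\equiv0$, and is $\ca_2(s)-s^2$ if $h_0(0)=0$ and $h_0=-\infty$ elsewhere \cite[Theorems 1.3 and 1.4]{BB24}. Hence $\ca$ is invariant in law under $s\mapsto-s$. It is also \emph{associated}: increasing functions of finitely many of its values are nonnegatively correlated \cite{P23,BB24}.

\emph{Variational identities.} If $\wt\ca_2$ is an Airy$_2$ process independent of $\ca$, and $\tau>0$, then
\begin{gather}
\sup_x\big(\wt\ca_2(x)-x^2\big)\overset d=2^{1/3}\ca_1(0),\label{e:var0}\\
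\sup_x\Big(\ca(x)-(\beta-1)x^2+\tau^{1/3}\wt\ca_2(\tau^{-2/3}x)-\frac{x^2}\tau\Big)\overset d=(1+2\tau/\beta)^{1/3}\ca(0).\label{e:var}
\end{gather}
See \cite{J03,CLW16} and \cite[Section 4]{MQR21}. The second identity is the Markov property of the KPZ fixed point at time $\beta/2$.

\emph{Determinants.} Let $K(x,y)=\Ai(x+y)$ if $\beta=1$, and $K(x,y)=\int_0^\infty\Ai(x+\eta)\Ai(y+\eta)\,d\eta$ if $\beta=2$. For $s,t\ge0$ put $K^{s,t}(x,y)=\iint K(x+\ii v,y+w)\varphi_s(v)\varphi_t(w)\,dv\,dw$, where $\varphi_0$ is the Dirac mass. For $0\le s_0<\dots<s_n$,
\begin{equation}\label{e:fdd}
\P\big(\ca(s_i)-(\beta-1)s_i^2\le r_i\ \forall i\big)=\det(I-\mathbf K),\qquad \mathbf K_{ij}(x,y)=K^{s_i,s_j}(x,y)-\one_{i<j}\,\varphi_{s_j-s_i}(x-y),
\end{equation}
on $\bigoplus_iL^2(r_i,\infty)$. These are the usual extended kernels \cite{PS02,BFPS07,MQR21}, up to a shift and a conjugation if $\beta=2$. Indeed, the heat flow takes $\Ai(z)$ in time $t\in\R$ to
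\[
\Ai_t(z):=e^{2t^3/3+tz}\Ai(z+t^2).
\]
We also use that $\Ai(x+y)$ is the kernel of a unitary operator on $L^2(\R)$. A few other classical results are stated where they are needed.

\subsection{Contributions and outline of the proofs}
The general scheme is the discretisation method of Pickands \cite{P69}; see \cite{LLR83}, and \cite{A90} for non-Gaussian processes. We sample $X$ on a grid of mesh $\delta\lambda^{-2}$ and let $\delta\to0$ last. As in \cite{P23,BP25,CP26}, association and Newman's inequality \cite{N80} reduce independence to covariance bounds. Two new estimates make the scheme work in all four cases.

The first is local. Conditioning on $\ca(0)\le r$ replaces $K$ in \eqref{e:fdd} by its resolvent. We show that the resolvent converges to $\mathsf B$ as $r\to-\infty$, with a growth bound on all of $\C^2$. For $\beta=2$ the passage from a soft to a hard edge is familiar from random matrix theory (see, e.g., \cite{CK08}), and we derive it from equations of Tracy and Widom \cite{TW94,TW99}. A Hankel operator identity, in the spirit of \cite{FS05}, then gives the same limit for $\beta=1$.

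The second is a bound $Cp(u)/(1+t^2)$ on the covariance of two exceedances at distance $t\lambda^{-2}$, valid for all $t$. For valleys this requires comparing two probabilities of order $e^{-cu^3}$ up to a constant factor, and we argue probabilistically. If two nearby points were often low together, a conditional correlation inequality would make it cheap to keep the whole profile under a wide parabola. By \eqref{e:var}, the height a short time later would then have too heavy a lower tail. The correlation inequality is an LPP version of those of van den Berg, H\"aggstr\"om and Kahn for percolation \cite{BK01,BHK06}. We also adapt a coupling known for the contact process \cite[Chapter VI, Section 1]{L85}.

\subsection{Notation}
The constants $C,c>0$ may change from line to line and never depend on $u$, which is always large. We write $\chi_r$ for the projection onto $L^2(r,\infty)$, $\|\cdot\|_1$ for the trace norm, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing. The \emph{$\delta$-grid} at level $u$ is $\delta\lambda(u)^{-2}\Z$. An \emph{exceedance} is a grid point $s$ with $X(s)>u$.

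\subsection{Organisation}
Sections \ref{s:gumbel} and \ref{s:as} deduce Theorems \ref{t:airy2}, \ref{t:airy1}, \ref{t:valley}, (ii) and \ref{t:as} from three propositions. The two local ones are proved in Section \ref{s:local}, together with Theorem \ref{t:valley}, (i). The third is proved in Section \ref{s:dec}. Section \ref{s:H} contains the proof of Theorem \ref{t:valley}, (iii).

\section{Gumbel limits: Proofs of Theorems \ref{t:airy2} and \ref{t:airy1}}\label{s:gumbel}
The proofs of the following three propositions are postponed to Sections \ref{s:local} and \ref{s:dec}.

\begin{proposition}\label{p:local}
As $u\to\infty$, $-p'(u)/p(u)\sim\lambda(u)$. For $\delta\in(0,1]$ and $n\ge1$ the limits
\[
\Theta_\delta(n)=\lim_{u\to\infty}\frac1{p(u)}\P\Big(\max_{0\le j<n}X(j\delta\lambda^{-2})>u\Big),\qquad H_\delta=\lim_{n\to\infty}\frac{\Theta_\delta(n)}{n\delta}
\]
exist. If $X=-\ca$, then $H_\delta=\delta^{-1}\P(\cy(k\delta)>0\ \forall k\ge1)$. If $X=\ca$, then $\Theta_\delta(n)=\E\max_{0\le j<n}e^{b(j\delta)-j\delta}$, where $b$ is a Brownian motion with $\Var b(t)=2t$.
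\end{proposition}

\begin{proposition}\label{p:disc}
For all large $u$ and all $\delta\in(0,1]$,
\[
\P\big(X(0)\le u,\ M(\delta\lambda^{-2})>u+\delta^{1/4}/\lambda\big)\le Cp(u)e^{-c/\sqrt\delta}.
\]
\end{proposition}

\begin{proposition}\label{p:cov}
There is $u_0$ such that the following hold for $u\ge u_0$.
\begin{enumerate}
\item For all $t\ge0$, we have $0\le\Cov(\one_{X(0)>u},\one_{X(t\lambda^{-2})>u})\le Cp(u)/(1+t^2)$.
\item Let $X,\wt X\in\{\ca,-\ca\}$ have tails $p,\wt p$. If $v,\wt v\in[u_0,u]$ and $|s|\ge u^6$, then
\[
|\Cov(\one_{X(0)>v},\one_{\wt X(s)>\wt v})|\le Cu^4s^{-2}p(v)\wt p(\wt v).
\]
\end{enumerate}
\end{proposition}

We first record some consequences. If $N$ counts the exceedances in a finite set, then $\one_{N>0}$ and $N-\one_{N>0}$ are increasing functions of $X$. Let $\wt N$ be another such count, for $\wt X=\pm X$ and any level. Splitting both counts in this way writes $\Cov(N,\wt N)$ as a sum of four terms, which have the same sign by association. This gives Newman's inequality
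\begin{equation}\label{e:newman}
|\Cov(\one_{N=0},\one_{\wt N=0})|\le|\Cov(N,\wt N)|.
\end{equation}
Let $\pi_n$ be the probability that $n$ consecutive points of the $\delta$-grid contain no exceedance. Removing one block of $n$ points at a time, and using \eqref{e:newman} and Proposition \ref{p:cov}, (i), we get
\begin{equation}\label{e:block}
|\pi_{kn}-\pi_n^k|\le k\sum_{j\ge1}\min(j,n)\frac{Cp(u)}{1+j^2\delta^2}\le C_\delta\,k\,p(u)\log(2n).
\end{equation}
The same proposition shows that any count $N$ on the $\delta$-grid satisfies
\begin{equation}\label{e:variance}
\Var N\le C_\delta\,\E N.
\end{equation}

\begin{theorem}\label{t:exp}
As $\delta\downarrow0$, $H_\delta$ converges to a limit in $(0,\infty)$, which is the constant $H$ of \eqref{e:mu}. If $u\to\infty$ and $T\mu(u)\to a\in(0,\infty)$, then $\P(M(T)\le u)\to e^{-a}$.
\end{theorem}

\begin{proof}
Suppose that $T\lambda^2p(u)\to\alpha\in(0,\infty)$, and let $N_\delta$ be the number of exceedances on the $\delta$-grid in $[0,T]$. Fix $n$. Split these grid points into $k\sim T\lambda^2/(n\delta)$ blocks of size $n$ and a remainder of fewer than $n$ points. The remainder contains an exceedance with probability at most $np(u)\to0$. Proposition \ref{p:local} gives $\pi_n^k\to\exp(-\alpha\Theta_\delta(n)/(n\delta))$, and the error in \eqref{e:block} is asymptotically at most $C_\delta\alpha\log(2n)/n$. Letting $n\to\infty$ we obtain
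\begin{equation}\label{e:grid}
\P(N_\delta=0)\to e^{-\alpha H_\delta}.
\end{equation}
By \eqref{e:variance} and Chebyshev's inequality this limit is at most $C_\delta/\alpha$. As $\alpha$ is arbitrary, $H_\delta>0$.

Next define $\hat u<u$ by $\hat u+\delta^{1/4}/\lambda(\hat u)=u$. Since $-p'/p\sim\lambda$, we have $T\lambda(\hat u)^2p(\hat u)\to\alpha e^{\delta^{1/4}}$. Apply \eqref{e:grid} at level $\hat u$, and Proposition \ref{p:disc} in each cell of the grid. For all $\delta,\delta'\in(0,1]$ this gives
\begin{equation}\label{e:sandwich}
\begin{split}
\exp\big(-\alpha e^{\delta^{1/4}}H_\delta\big)-C\alpha\delta^{-1}e^{-c/\sqrt\delta}&\le\liminf\P(M(T)\le u)\\
&\le\limsup\P(M(T)\le u)\le e^{-\alpha H_{\delta'}}.
\end{split}
\end{equation}
Comparing the two ends as $\alpha\to0$ yields $H_{\delta'}\le e^{\delta^{1/4}}H_\delta+C\delta^{-1}e^{-c/\sqrt\delta}$. Hence $H^*:=\sup_{\delta'}H_{\delta'}$ is finite and positive, and $H_\delta\to H^*$ as $\delta\to0$. By \eqref{e:sandwich}, $\P(M(T)\le u)\to e^{-\alpha H^*}$.

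If $X=-\ca$, this proves Theorem \ref{t:valley}, (ii), and $H^*=\ch$. If $X=\ca$, then $H_\delta$ is the discrete Pickands constant of Brownian motion, which tends to $1$ \cite{P69}, \cite[Chapter 12]{LLR83}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t:airy2} and \ref{t:airy1}]
Each of the four variables is $\cg(t)=g_t(M(t))$ for an increasing affine map $g_t$. We claim that
\begin{equation}\label{e:taylor}
\log(t\mu(u))=-g_t(u)+o(1),\qquad\text{uniformly over $u$ with }|g_t(u)|\le2\log\log t .
\end{equation}
For $X\ne-\ca_1$ this follows from the table by expanding the exponent to first order at $v$ or $w$; the second order term is $o(1)$. For $X=-\ca_1$ write $u=w+d$, with $d=-\frac23w^{-1/2}+yw^{-2}$ and $y=O(\log w)$. Then
\[
\tfrac13u^3+\tfrac23u^{3/2}=\tfrac13w^3+\big(w^2d+\tfrac23w^{3/2}\big)+wd^2+w^{1/2}d+o(1)=\log t+y+\tfrac49-\tfrac23+o(1),
\]
which again gives \eqref{e:taylor}. Theorem \ref{t:exp} now shows that $\P(\cg(t)\le x)\to\exp(-e^{-x})$.

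For the independence, use the superscript $\pm$ for $X=\pm\ca$, and take levels $u^\pm$ such that $t\mu^\pm(u^\pm)$ converge in $(0,\infty)$. Then $u^\pm\le\log t$ and $p^\pm:=p^\pm(u^\pm)\le1/t$ for large $t$. An exceedance of $\ca$ and one of $-\ca$ are nonpositively correlated, so their covariance is at most $p^+p^-$ in absolute value. We use this at distances up to $(\log t)^6$, and Proposition \ref{p:cov}, (ii) beyond. It follows that
\[
|\Cov(N_\delta^+,N_\delta^-)|\le C_\delta\,t(\log t)^Cp^+p^-\to0 .
\]
By \eqref{e:newman} the events $\{N^\pm_\delta=0\}$ are asymptotically independent. They contain the events $\{M^\pm(t)\le u^\pm\}$. By \eqref{e:grid} and Theorem \ref{t:exp}, the probabilities of the differences vanish as $t\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Almost sure envelopes: Proof of Theorem \ref{t:as}}\label{s:as}
By Proposition \ref{p:local}, $-\mu'/\mu\sim\lambda$, so $\mu$ is eventually decreasing. All indices below are large.

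\begin{proof}[Proof of Theorem \ref{t:as}, (i)]
Proposition \ref{p:disc} with $\delta=1$ and a union bound give
\begin{equation}\label{e:union}
\P(M(T)>u)\le CT\mu(u),\qquad T\ge1.
\end{equation}
If the integral converges, then $\sum_n\P(M(2^{n+1})>f(2^n))<\infty$, and the Borel--Cantelli lemma applies.

Suppose that it diverges, and put $u_n=f(2^{n+1})$, so that $\sum2^n\mu(u_n)=\infty$. The indices with $u_n>n$ contribute a finite sum. So there is a set $J$ of indices, all of one parity, on which $u_n\le n$ and over which the sum still diverges. Let $N_n$ count the exceedances of $u_n$ on the $1$-grid in $[2^n,2^{n+1}]$. Then $\E N_n\ge c2^n\mu(u_n)$. For $n<m$ in $J$, Proposition \ref{p:cov}, (ii) gives $\Cov(N_n,N_m)\le Cm^44^{-m}\E N_n\E N_m$. With \eqref{e:variance}, the sum $N=\sum_{n\in J\cap[k,l]}N_n$ satisfies
\[
\P(N=0)\le\frac{\Var N}{(\E N)^2}\le\frac C{\E N}+Ck^44^{-k}.
\]
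Letting $l\to\infty$ and then $k\to\infty$, we see that almost surely $N_n>0$ for infinitely many $n$. For such $n$ we have $M(2^{n+1})>f(2^{n+1})$.
\end{proof}

For part (ii) we need to extend Theorem \ref{t:exp} slightly.

\begin{lemma}\label{l:mod}
If $T\mu(u)\to\infty$ and $T\mu(u)\le2\log\log T$, then $\log\P(M(T)\le u)\sim-T\mu(u)$.
\end{lemma}
\begin{proof}
By association and Theorem \ref{t:exp},
\[
\P(M(T)\le u)\ge\P(M(1/\mu)\le u)^{\lceil T\mu\rceil}=(e^{-1}+o(1))^{\lceil T\mu\rceil}.
\]
Conversely, apply \eqref{e:block} with $k=\lfloor T\mu\rfloor$ and $n=\lfloor\lambda^2/(\delta\mu)\rfloor$. By \eqref{e:grid}, $\pi_n\to e^{-H_\delta/H}$. The error term is at most $T^{-1/2}$, because $n\le C_\delta/p(u)$ and $p(u)\le 2T^{-1}\log\log T$. This is negligible compared with $e^{-T\mu}$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}, (ii)]
Fix $\vep\in(0,1)$. Let $t_n=(1+\vep)^n$, and define $u_n$ by $t_n\mu(u_n)=(1+\vep)\log\log t_n$. By Lemma \ref{l:mod}, $\P(M(t_n)\le u_n)=n^{-1-\vep+o(1)}$. So almost surely, for large $n$ and $t\in[t_n,t_{n+1}]$,
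\[
t\mu(M(t))\le t_{n+1}\mu(u_n)\le(1+\vep)^2\log\log t.
\]

For the other direction take $t_n=\exp(n^{1+\vep})$ and $t_n\mu(u_n)=(1-\vep)\log\log t_n=(1-\vep^2)\log n$. Let $N_n$ count the exceedances of $u_n$ in $[2t_{n-1},t_n]$ on the $n^{-1}$-grid, translated so as to start at $2t_{n-1}$. Then $\E N_n\le Cn\log n$, and $\P(N_n=0)\ge n^{-1+\vep^2-o(1)}$ by Lemma \ref{l:mod}. For $n<m$, \eqref{e:newman} and Proposition \ref{p:cov}, (ii) give
\[
\Cov(\one_{N_n=0},\one_{N_m=0})\le m^Ct_{m-1}^{-2},
\]
which is summable over all pairs. By Chebyshev's inequality, almost surely $N_n=0$ infinitely often.

By \eqref{e:union}, $\P(M(2t_{n-1})>u_n)\le Ce^{-cn^\vep}\log n$. By Proposition \ref{p:disc}, the probability that $N_n=0$ while $X$ exceeds $u_n+n^{-1/4}/\lambda(u_n)$ somewhere in $[2t_{n-1},t_n]$ is at most $Cn(\log n)e^{-c\sqrt n}$. Both bounds are summable. Hence $M(t_n)\le u_n+n^{-1/4}/\lambda(u_n)$ infinitely often. For such $n$ we have $t_n\mu(M(t_n))\ge(1-\vep-o(1))\log\log t_n$. This proves (ii).

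Finally, apply (i) with $t\mu(f(t))=(\log t)^{-1\pm\vep}$. Together with (ii), this gives the last two assertions of the theorem with $-\log(t\mu(M(t)))$ in place of $\cg(t)$. By \eqref{e:taylor} and monotonicity, these two quantities differ by $o(1)$ almost surely.
\end{proof}

\section{Local estimates}\label{s:local}
\subsection{The resolvent}
Let $G_r=\chi_r(I-\chi_rK\chi_r)^{-1}\chi_r$. Define the entire functions
\[
R_r(z,w)=K(r+z,r+w)+\langle K(r+z,\cdot),G_rK(\cdot,r+w)\rangle,\qquad R_r^\Lambda(z,w)=\Lambda^{-1}R_r(z/\Lambda,w/\Lambda).
\]
Differentiating $F(r)=\det(I-\chi_rK\chi_r)$ gives $R_r(0,0)=F'(r)/F(r)$. Call a family of entire functions \emph{tame} if a single constant $C$ satisfies $|k(z,w)|\le C\exp(C|z|^{3/2}+C|w|^{3/2})$ for all its members $k$. We use the same word in one variable.

\begin{proposition}\label{p:res}
\begin{enumerate}
\item For each $r_0\in\R$, the family $\{R_r:r\ge r_0\}$ is tame.
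\item For $X=\ca$ and large $u$, the functions $p(u)^{-1}R_u^\lambda$ are tame and converge to $e^{-(z+w)/2}$.
\item For $X=-\ca$ and large $u$, the functions $R_{-u}^\lambda$ are tame and converge to $\mathsf B$.
\end{enumerate}
The convergence is locally uniform on $\C^2$, as $u\to\infty$.
\end{proposition}

We treat both values of $\beta$ with one operator. Let $a=2r/\beta$, so that $\lambda=2\sqrt a$ in (ii) and $\lambda=a^2/4$ in (iii). On $L^2(0,\infty)$ let $B=B_a$ have kernel $\Ai(a+x+y)$, and let $e_z=\Ai(a+z+\cdot)$. Then $\|B\|\le1$ and $\det(I-B^2)=F_{\rm GUE}(a)$, so $\|(I-B^2)^{-1}\|\le1/F_{\rm GUE}(a)$. After a translation, $G_r$ is $(I-B^\beta)^{-1}$. As $(I-B)^{-1}=(I+B)(I-B^2)^{-1}$, we get
\begin{equation}\label{e:G}
\|G_r\|\le C\exp\big(C\max(-r,0)^3\big).
\end{equation}
Moreover, $R_r=S$ if $\beta=2$ and $R_r=S+L$ if $\beta=1$, where
\begin{equation}\label{e:SL}
S(z,w)=\langle e_z,(I-B^2)^{-1}e_w\rangle,\qquad L(z,w)=\Ai(a+z+w)+\langle e_z,B(I-B^2)^{-1}e_w\rangle .
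\end{equation}

\begin{proof}[Proof of Proposition \ref{p:res}, (i) and (ii)]
On $[0,\infty)$ we have $-\Ai'(x)/\Ai(x)\asymp\sqrt{1+x}$. Gronwall's inequality for the Airy equation therefore gives $|\Ai(x+z)|\le C\Ai(x)\exp(|z|\sqrt{1+x+|z|})$ for $x\ge0$ and $z\in\C$. Also $\Ai(a+\xi)\le\Ai(a)\exp(-c\xi\sqrt{1+a}-c\xi^{3/2})$ for $a,\xi\ge0$. By Young's inequality $|z|\sqrt\xi\le c\xi^{3/2}+C|z|^{3/2}$, we conclude that
\begin{equation}\label{e:airybound}
|\Ai(a+\xi+z)|\le C\Ai(a)\exp\big((|z|-c\xi)\sqrt{1+a}+C|z|^{3/2}\big).
\end{equation}
By Young's inequality again, the right side is at most $C\exp(-c\xi+C|z|^{3/2})$. A bounded negative $a$ can be absorbed into $z$. With \eqref{e:SL} this proves (i).

In (ii) we have $\|B\|\to0$, and $\Ai(a+z/\lambda)/\Ai(a)\to e^{-z/2}$ locally uniformly. By \eqref{e:airybound} and dominated convergence, $R_u(z/\lambda,w/\lambda)/A$ is tame and tends to $e^{-(z+w)/2}$, where $A=\Ai(a)$ if $\beta=1$ and $A=\Ai(a)^2/\lambda$ if $\beta=2$. In both cases $A\sim\lambda p(u)$.
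\end{proof}

For (iii), put $Q(z)=L(z,0)$ and $\rho(z)=S(z,0)$. On $[0,\infty)$, $Q$ is the function $(I-B^2)^{-1}e_0$.

\begin{lemma}\label{l:hankel}
We have $(\partial_z-\partial_w)L(z,w)=\rho(z)Q(w)-Q(z)\rho(w)$.
\end{lemma}
\begin{proof}
Let $\Gamma_\pm=(I\mp B)^{-1}=(I\pm B)(I-B^2)^{-1}$ and $m_\pm(z,w)=\langle e_z,\Gamma_\pm e_w\rangle$. Then $m_\pm$ are symmetric, $L=\Ai(a+z+w)+\frac12(m_+-m_-)$, and
\[
(\Gamma_\pm e_z)(0)=e_z(0)\pm\langle e_0,\Gamma_\pm e_z\rangle=Q(z)\pm\rho(z).
\]
For smooth rapidly decaying $\phi$, integration by parts gives $((I-B)\phi)'=(I+B)\phi'+\phi(0)e_0$. With $\phi=\Gamma_+e_w$ this reads $\phi'=\Gamma_-e_w'-\phi(0)\Gamma_-e_0$. Hence
\[
\partial_zm_+=\langle e_z',\phi\rangle=-e_z(0)\phi(0)-\langle e_z,\phi'\rangle=-\partial_wm_--(Q-\rho)(z)\,(Q+\rho)(w).
\]
Now subtract the same identity with $z$ and $w$ interchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:res}, (iii)]
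We quote the following from \cite[Section 2.3]{TW99} (see also \cite{TW94}); the identities extend to complex arguments by analyticity. There are an entire function $P$ and numbers $\mathsf u,\mathsf v$, all depending on $a$, such that, with $q=q(a)=Q(0)$,
\begin{gather}
(z-w)S(z,w)=Q(z)P(w)-P(z)Q(w),\label{e:TW1}\\
Q'=P-\mathsf uQ+q\rho,\qquad P'=(a+z-2\mathsf v)Q+\mathsf uP+P(0)\rho,\label{e:TW2}\\
q'(a)=P(0)-\mathsf uq,\qquad \ell:=\rho(0)=\int_a^\infty q(x)^2dx=q'(a)^2-aq^2-q^4.\label{e:TW3}
\end{gather}
Here $q$ is the Hastings--McLeod solution of Painlev\'e II, so $q(a)\sim\sqrt{|a|/2}$ as $a\to-\infty$ \cite{HM80}. By \eqref{e:TW3}, $\ell\sim a^2/4=\lambda$ and $\kappa:=q'(a)/q=O(|a|^{1/2})$.

Setting $w=0$ in \eqref{e:TW1} gives $z\rho=P(0)Q-qP$. We use this to eliminate $P$ from \eqref{e:TW2}, and find
\[
Q'=\kappa Q+(q-z/q)\rho,\qquad (z\rho)'=-\kappa z\rho+(\ell/q-qz)Q .
\]
The constant $\ell/q$ is identified by putting $z=0$. Let $f(z)=Q(z/\ell)/q$ and $g(z)=\rho(z/\ell)/\ell$. Then $f(0)=g(0)=1$, and
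\begin{gather}
f'=\vep_1f+(1-\vep_2z)g,\qquad (zg)'=-\vep_1zg+(1-\vep_3z)f,\notag\\
\ell^{-1}S(z/\ell,w/\ell)=\frac{zg(z)f(w)-wg(w)f(z)}{z-w},\label{e:Sfg}
\end{gather}
where $\vep_1=\kappa/\ell$, $\vep_2=1/(\ell q^2)$ and $\vep_3=q^2/\ell^2$ all tend to $0$. The Taylor coefficients satisfy
\[
(n+1)g_n=f_n-\vep_3f_{n-1}-\vep_1g_{n-1},\qquad (n+1)f_{n+1}=\vep_1f_n+g_n-\vep_2g_{n-1}.
\]
Once all $|\vep_i|\le1$, induction gives
\[
|f_n|\le4^n(n!)^{-2/3},\qquad |g_n|\le2(n+1)^{-1/3}4^n(n!)^{-2/3}.
\]
So $f$ and $g$ are tame. The recursion also shows that $f\to\mathsf f$ and $g\to\mathsf f'$ locally uniformly. By the maximum principle near $z=w$, the function \eqref{e:Sfg} is tame and converges locally uniformly. Its limit is $\mathsf B$, since $(z\mathsf f')'=\mathsf f$ implies
\[
\frac d{d\alpha}\big[\alpha z\mathsf f'(\alpha z)\mathsf f(\alpha w)-\alpha w\mathsf f'(\alpha w)\mathsf f(\alpha z)\big]=(z-w)\mathsf f(\alpha z)\mathsf f(\alpha w).
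\]
As $\ell\sim\lambda$, this settles the case $\beta=2$.

For $\beta=1$, integrate Lemma \ref{l:hankel} along the segment from $(z+w,0)$ to $(z,w)$ and rescale:
\[
\ell^{-1}L(z/\ell,w/\ell)=\frac q\ell\Big(f(z+w)-\int_0^w\big[g(z+w-v)f(v)-f(z+w-v)g(v)\big]\,dv\Big).
\]
The expression in parentheses is tame and $q/\ell\to0$. So $S+L$ has the same limit as $S$.
\end{proof}

\subsection{Conditioning at one point}
\begin{lemma}\label{l:cond}
For $r\in\R$, $\Lambda>0$ and $y_i'=y_i-(\beta-1)t_i^2\Lambda^{-3}$,
\[
\P\big(\ca(t_i\Lambda^{-2})\le r+y_i/\Lambda,\ 1\le i\le n\ \big|\ \ca(0)\le r\big)=\mathsf D(R_r^\Lambda;\mathbf t,\mathbf y').
\]
\end{lemma}
\begin{proof}
Use \eqref{e:fdd} with $s_0=0$, $r_0=r$ and $s_i=t_i\Lambda^{-2}$. Multiply $\mathbf K_{ij}(x,y)$ by $e^{c_ix-c_jy}$, where $0=c_0<\dots<c_n$. This leaves the Fredholm series unchanged. The new kernel and all its derivatives decay exponentially on the half lines, so it is trace class. Taking the Schur complement of the block $(0,0)$, we find that the conditional probability is the Fredholm series of the kernel $\mathbf K_{ij}+\mathbf K_{i0}G_r\mathbf K_{0j}$, $i,j\ge1$.

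Write $\hat R=K+KG_rK$, which is $R_r$ translated by $r$. Then
\[
\big(K^{s_i,s_j}+K^{s_i,0}G_rK^{0,s_j}\big)(x,y)=\int_\R\int_\R\hat R(x+\ii v,w)\varphi_{s_i}(v)\varphi_{s_j}(w-y)\,dv\,dw,
\]
where \eqref{e:airybound} justifies Fubini's theorem. Since $KG_r=\hat R\chi_r$, the remaining term $-K^{s_i,0}G_r\varphi_{s_j}$ removes the part $w>r$ of this integral. The change of variables $x\mapsto r+x/\Lambda$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:cont}
Fix $\mathbf t$. Let $k$ range over a tame family and $\mathbf y$ over a bounded set. Then the series $\mathsf D(k;\mathbf t,\mathbf y)$ converges absolutely, and uniformly for $|\vep|\le1$,
\[
\mathsf D(\vep k;\mathbf t,\mathbf y)=1-\vep\,\mathsf D_1(k;\mathbf t,\mathbf y)+O(|\vep|^2),\qquad \mathsf D_1:=\sum_{m=0}^{n-1}(-1)^m\tr(\mathbf W^m\mathbf T[k]).
\]
Both $\mathsf D$ and $\mathsf D_1$ are jointly continuous in $\mathbf y$ and in $k$, with respect to pointwise convergence.
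\end{lemma}
\begin{proof}
For $w\le0$ we have $\varphi_t(w-y)\le\sqrt2e^{-y_+^2/8t}\varphi_{2t}(w-y)$. Hence
\begin{equation}\label{e:Tbound}
|\mathbf T[k]_{ij}(x,y)|\le C_1\exp\big(C_1|x|^{3/2}+C_1|y|^{3/2}-y_+^2/8t_j\big),
\end{equation}
where $C_1$ depends only on the family and on an upper bound for $t_n$. Choose $c_1>\dots>c_n>C_1$, and multiply the $(i,j)$ entries of $\mathbf W$ and $\mathbf T[k]$ by $\exp(-c_i|x|^{3/2}+c_j|y|^{3/2})$. The series is unchanged. On the half lines, all entries are now bounded by $C\exp(-c|x|^{3/2})$. By Hadamard's inequality the $m$-th term is at most $C^mm^{m/2}/m!$, and dominated convergence applies.

In particular the series is entire in $\vep$, with uniform bounds. Since $\mathbf W$ is strictly triangular, the constant term is $1$. For the same reason, the linear term comes only from single cycles with exactly one factor $\mathbf T[k]$, and these give $-\vep\mathsf D_1$.
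\end{proof}

\begin{proof}[Proof of Theorem \ref{t:valley}, (i)]
By Lemmas \ref{l:cond} and \ref{l:cont} and Proposition \ref{p:res}, (iii), the conditional distribution functions converge to the continuous function $\mathsf D(\mathsf B;\mathbf t,\cdot)$. It remains to check that no mass escapes when $n=1$. By \eqref{e:Tbound}, $\mathsf D(\mathsf B;t,y)\to1$ as $y\to\infty$. Also $F'(-u)/F(-u)=R_{-u}(0,0)\sim\lambda$, so
\[
\mathsf D(\mathsf B;t,y)\le\lim_{u\to\infty} F(-u+y/\lambda)/F(-u)=e^y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
The first assertion is Proposition \ref{p:res}, (ii) and (iii) at $z=w=0$. Let $X=-\ca$. Decomposing according to the last exceedance, and using Theorem \ref{t:valley}, (i), gives
\[
\Theta_\delta(n)=\sum_{j=0}^{n-1}\P(\cy(k\delta)>0,\ 1\le k\le j).
\]
The formula for $H_\delta$ follows.

Now let $X=\ca$, $t_j=j\delta$ for $1\le j\le n$, and $k_0=e^{-(z+w)/2}$. By Lemma \ref{l:cond}, Proposition \ref{p:res}, (ii), and Lemma \ref{l:cont} with $\vep=p(u)$, the limit $\Theta_\delta(n+1)$ exists and equals $1+\mathsf D_1(k_0;\mathbf t,\mathbf 0)$. We have $\int e^{-(x+\ii v)/2}\varphi_t(v)\,dv=e^{-x/2-t/4}$, and the martingale $e^{-b(t)/2-t/4}$ gives $b$ the drift $-1$. Therefore
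\[
\tr(\mathbf W^{m-1}\mathbf T[k_0])=\sum_{j_1<\dots<j_m}\int_{-\infty}^0e^{-w}\,\P\big(w+b(t_{j_l})-t_{j_l}>0,\ 1\le l\le m\big)\,dw .
\]
By inclusion--exclusion,
\[
\mathsf D_1=\int_0^\infty e^y\,\P\Big(\max_{1\le j\le n}(b(t_j)-t_j)>y\Big)dy=\E\max_{0\le j\le n}e^{b(j\delta)-j\delta}-1.
\]
Finally, $H_\delta$ exists because $\Theta_\delta$ is subadditive.
\end{proof}

\subsection{Increments}
\begin{lemma}\label{l:inc}
Let $(r,\Lambda,\vep)$ range over a set on which $\Lambda\ge1$, $0<\vep\le1$, and $\vep^{-1}R_r^\Lambda$ is tame. Then for $0<t\le1$ and $m\ge0$,
\[
\P\big(\ca(0)\le r,\ \ca(\pm t\Lambda^{-2})>r+m/\Lambda\big)\le C\vep F(r)e^{-cm^2/t}.
\]
\end{lemma}
\begin{proof}
By symmetry we may take the sign $+$. Use Lemma \ref{l:cond} with $n=1$; the level $y'$ is at least $m-\sqrt t$. By \eqref{e:Tbound} and Hadamard's inequality, $|1-\mathsf D|\le\sum_{j\ge1}j^{j/2}J^j/j!$, where
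\[
J=C_1\vep\int_{m-\sqrt t}^\infty\exp\big(2C_1|x|^{3/2}-x_+^2/8t\big)dx\le C\vep e^{-cm^2/t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:chain}
Let $Z$ be stationary and continuous, $a\in\R$ and $m\ge\sqrt\delta$. Suppose that
\[
\P(Z(0)\le y,\ Z(t)>y')\le\theta e^{-c(y'-y)^2/t}\qquad\text{for } a\le y\le y'\le a+m,\ 0<t\le\delta.
\]
Then $\P(Z(0)\le a,\ \max_{[0,\delta]}Z>a+m)\le C'\theta e^{-c'm^2/\delta}$, where $C',c'>0$ depend only on $c$.
\end{lemma}
\begin{proof}
Let $y_k=a+m(1-2^{-k/4})$ and $\Delta_k=\{j\delta2^{-k}:0\le j<2^k\}$. On the event in question there is a least $k\ge1$ such that $Z>y_k$ at a point of $\Delta_k$. This point is not in $\Delta_{k-1}$. So its left neighbour is in $\Delta_{k-1}$, and $Z\le y_{k-1}$ there. The probability is thus at most $\theta\sum_{k\ge1}2^k\exp(-c(2^{1/4}-1)^22^{k/2}m^2/\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disc}]
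Apply Lemma \ref{l:chain} to $Z(t)=\lambda(X(t\lambda^{-2})-u)$, with $a=0$, $m=\delta^{1/4}$ and $\theta=Cp(u)$. The hypothesis follows from Proposition \ref{p:res} and Lemma \ref{l:inc} with $\Lambda=\lambda$. For $X=\ca$ take $r=u+y/\lambda$ and $\vep=p(u)$. For $X=-\ca$ take $r=-u-y'/\lambda$, $\vep=1$ and the sign $-$, and note that $F(r)\le p(u)$.
\end{proof}

\section{Decorrelation estimates}\label{s:dec}
In this section we prove Proposition \ref{p:cov}. Part (i) will follow from part (ii) and the next result.

\begin{proposition}\label{p:short}
For all large $u$ and all $t\ge0$,
\[
\Cov(\one_{X(0)>u},\one_{X(t\lambda^{-2})>u})\le Cp(u)\exp\big(-c\min(t,u)^{1/30}\big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:cov}, (i)]
The covariance is nonnegative by association. For $t\le u^{10}$ use Proposition \ref{p:short}. For $t>u^{10}$ we have $t\lambda^{-2}\ge u^6$, and part (ii) gives the bound $Cu^{12}p(u)^2t^{-2}$.
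\end{proof}

\subsection{Distant points, and high peaks}
Taking the Schur complement in the usual two point determinant gives, for $s>0$,
\begin{equation}\label{e:two}
\P(\ca(0)\le r,\ \ca(s)\le \wt r)=F(r)F(\wt r)\det(I+G_{\wt r}U_sG_rV_s);
\end{equation}
compare \cite{W04}. For $\beta=1$ the kernels are $U_s(x,y)=\Ai_{-s}(x+y)$ and $V_s(x,y)=\varphi_s(x-y)-\Ai_s(x+y)$. For $\beta=2$ they are
\[
U_s(x,y)=\int_0^\infty e^{-s\eta}\Ai(x+\eta)\Ai(y+\eta)\,d\eta,\qquad V_s(x,y)=\int_0^\infty e^{-s\eta}\Ai(x-\eta)\Ai(y-\eta)\,d\eta .
\]
We shall use the inequality $|\det(I+A)-1|\le e^{\|A\|_1}-1$. Note that replacing an event by its complement only changes the sign of a covariance.

\begin{proof}[Proofs of Proposition \ref{p:cov}, (ii), and of Proposition \ref{p:short} for $X=\ca$]
\emph{The case $\beta=1$.} The operator $V_s$ is the heat semigroup applied to $I-K$, so $\|V_s\|\le2$. For $a\ge1$ write
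\[
\Ai(a+x+y)=\frac1{2\pi}\int_\R e^{z^3/3-az}e^{-zx}e^{-zy}\,d\eta,\qquad z=\sqrt a+\ii\eta.
\]
The first factor has modulus $\exp(-\frac23a^{3/2}-\sqrt a\,\eta^2)$, and the rank one kernel $e^{-zx}e^{-zy}$ has trace norm $1/(2\sqrt a)$. So $\|B_a\|_1\le Ca^{-3/4}\exp(-\frac23a^{3/2})$. By the formula for $\Ai_{-s}$,
\[
\|\chi_{\wt r}U_s\chi_r\|_1\le e^{-2s^3/3-s(r+\wt r)}\|B_{r+\wt r+s^2}\|_1 .
\]
For $r=\wt r=u$ and $s=t\lambda^{-2}$ this is at most $Cp(u)e^{-t/4}$, which gives Proposition \ref{p:short}. For $|r|,|\wt r|\le u$ and $s\ge u^6$, it shows with \eqref{e:G} that the covariance is at most $e^{-s^2}$. This gives Proposition \ref{p:cov}, (ii), since $p(v),\wt p(\wt v)\ge e^{-u^3}$.

\emph{The case $\beta=2$.} We have $\|\chi_uU_s\chi_u\|_1\le\tr(\chi_uK\chi_u)\le-\log F(u)$. The part $\eta\ge u/2$ of $V_s$ has norm at most $e^{-su/2}$, by unitarity. The rest of $\chi_uV_s\chi_u$ is nonnegative with trace at most $e^{-cu^{3/2}}$. So the covariance in Proposition \ref{p:short} is at most $Cp(u)(e^{-t/8}+e^{-cu^{3/2}})$, as required.

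Now let $u_0\le|r|,|\wt r|\le u$ and $s\ge u^6$. By \eqref{e:SL}, $\|G_r^{1/2}\Ai(\cdot+\eta)\|^2=R_r(\eta,\eta)$ for all real $\eta$. By the Cauchy--Schwarz inequality, both $G_{\wt r}^{1/2}U_sG_r^{1/2}$ and $G_r^{1/2}V_sG_{\wt r}^{1/2}$ have trace norm at most $(J_rJ_{\wt r})^{1/2}$, where
\[
J_r=\int_\R e^{-s|\eta|}R_r(\eta,\eta)\,d\eta .
\]
For $|\eta|\le u^{-2}$, Proposition \ref{p:res} gives $R_r(\eta,\eta)\le Cu^2(1-F(r))$. For all $\eta$, \eqref{e:G} gives $R_r(\eta,\eta)\le e^{Cu^3}(1+|\eta|)$. Hence
\[
J_r\le Cs^{-1}\big(u^2(1-F(r))+e^{Cu^3-u^4}\big)\le Cu^2s^{-1}(1-F(r)).
\]
By \eqref{e:two}, the covariance is at most $Cu^4s^{-2}F(r)(1-F(r))F(\wt r)(1-F(\wt r))$. This proves Proposition \ref{p:cov}, (ii).
\end{proof}

\subsection{Two correlation inequalities}
A \emph{barrier event} is a countable intersection of events of the form $\{\ca(s)\le r\}$. By continuity, the event that $\ca$ stays below a continuous function on an interval is of this kind.

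\begin{lemma}\label{l:bk}
Let $D=\{\ca(s)\le r\}$, and let $E,E'\subset D$ be barrier events. Then
\[
\P(E\cap E')\ge\P(E)\,\P(E'\mid D).
\]
\end{lemma}
\begin{proof}
Call $\Phi\ge0$ log-supermodular if $\Phi(f\vee g)\Phi(f\wedge g)\ge\Phi(f)\Phi(g)$. This property is preserved by products, and by integrating out variables \cite[Section 3]{KR80}.

Consider \eqref{e:lpp} with either initial condition. Fix integers $x_-\le x_+$, and let $I_n=[x_--2N+n,x_+]\cap\Z$ for $0\le n\le2N$. We show by induction that $\Phi_n(f)=\P(h_n\le f\text{ on }I_n)$ is log-supermodular on $\R^{I_n}$. This is clear for $n=0$. If it holds for $n$, it also holds for
\[
\Psi(g):=\P(h_n+\omega_n\le g\text{ on }I_n)=\int\Phi_n(f)\prod_{x\in I_n}e^{f(x)-g(x)}\one_{f(x)\le g(x)}\,df,
\]
since the integrand is log-supermodular in $(f,g)$. Now $\Phi_{n+1}(f)=\Psi(f^*)$, where
\[
f^*(x)=\min\{f(y):y\in\{x,x+1\}\cap I_{n+1}\}.
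\]
We have $(f\wedge g)^*=f^*\wedge g^*$ and $(f\vee g)^*\ge f^*\vee g^*$, and $\Psi$ is increasing. So $\Phi_{n+1}$ is log-supermodular.

Let the unused coordinates tend to $+\infty$, and then let $N\to\infty$. The finite dimensional distribution functions of $\ca$ are continuous, so they too are log-supermodular. Suppose that $E=\{\ca\le f\}$ and $E'=\{\ca\le g\}$ on a finite set containing $s$, with $f(s),g(s)\le r$. Then $\{\ca\le f\vee g\}\subset D$, and the claim follows. The general case is a decreasing limit of this one.
\end{proof}

\begin{lemma}\label{l:mono}
For each $r$, the probability $\P(\ca(0)\le r,\ \ca(s)\le r)$ is nonincreasing in $s\ge0$.
\end{lemma}
\begin{proof}
For $\beta=2$, the determinant in \eqref{e:two} is $\det(I+\hat U\hat V)$, where $\hat U=G_r^{1/2}U_sG_r^{1/2}$ and $\hat V=G_r^{1/2}V_sG_r^{1/2}$. Both operators are nonnegative and nonincreasing in $s$. The determinant is monotone in each, because it equals $\det(I+\hat V^{1/2}\hat U\hat V^{1/2})=\det(I+\hat U^{1/2}\hat V\hat U^{1/2})$.

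For $\beta=1$, it suffices to show that when $h_0\equiv0$, the variable $\max(h_n(0),h_n(d))$ is stochastically increasing in $d\ge1$. Reading the paths backwards, this variable has the law of $\max_xf_n(x)$, where $f_0=0$ on $\{0,d\}$, $f_0=-\infty$ elsewhere, and
\[
f_{k+1}(x)=\max(f_k(x),f_k(x+1))+\omega_k(x).
\]
Let $g_k$ be the same process for some $d'\ge d$. We couple the two so that $f_k\le g_k\circ\phi_k$ for a strictly increasing map $\phi_k:\Z\to\Z$. Such a $\phi_0$ clearly exists. Given $\phi_k$, put
\[
\phi_{k+1}(x)=\begin{cases}\phi_k(x)&\text{if }f_k(x)\ge f_k(x+1),\\ \phi_k(x+1)-1&\text{otherwise.}\end{cases}
\]
Then $\phi_k(x)\le\phi_{k+1}(x)<\phi_k(x+1)$, so $\phi_{k+1}$ is strictly increasing. With $y=\phi_{k+1}(x)$ we also have $\max(f_k(x),f_k(x+1))\le\max(g_k(y),g_k(y+1))$. Let $f$ use at $x$ the new weight that $g$ uses at $y$. The map $\phi_{k+1}$ is injective and is determined by the past. So these weights are i.i.d.\ and independent of the past, which completes the coupling.
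\end{proof}

\subsection{Deep valleys}
It remains to prove Proposition \ref{p:short} for $X=-\ca$. Put
\[
Z(\xi)=\lambda\big(\ca(\xi\lambda^{-2})+u\big),\qquad\text{so that }\P(Z(0)\le0)=p(u).
\]
The first lemma says that $Z$ does not rise too quickly from a low point. The second says that it is unlikely to stay low on a long interval.

\begin{lemma}\label{l:cone}
There is a constant $A$ such that for all large $u$,
\[
\P\big(Z(\xi)\le A(1+|\xi|)^{11/10}\ \forall\xi\in\R\ \big|\ Z(0)\le0\big)\ge\tfrac12 .
\]
\end{lemma}
\begin{proof}
Since $\lambda$ is increasing, Proposition \ref{p:res}, (i) and (iii) show that the functions $R_r^{\lambda(u)}$, with $u$ large and $r\ge-u$, form a tame family. In particular $F'/F\le C\lambda$ on $[-u,\infty)$. Hence $\P(Z(0)\le a+m)\le e^{Cm}\P(Z(0)\le a)$ for $a,m\ge0$. Lemmas \ref{l:inc} and \ref{l:chain} now give, for $a\ge0$ and $m\ge1$,
\[
\P\Big(\max_{[0,1]}Z>a+m\ \Big|\ Z(0)\le a\Big)\le Ce^{Cm-cm^2}.
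\]
Let $m_j=A(j+1)^{1/10}$, $a_0=0$ and $a_{j+1}=a_j+m_j$, so that $a_{j+1}\le A(j+1)^{11/10}$. Let
\[
E_j=\Big\{Z(j)\le a_j,\ \max_{[j,j+1]}Z\le a_{j+1}\Big\}.
\]
Both $E_0\cap\dots\cap E_{j-1}$ and $E_j$ are barrier events contained in $\{Z(j)\le a_j\}$. By Lemma \ref{l:bk} and induction,
\[
\P\Big(\bigcap_{j\ge0}E_j\Big)\ge p(u)\prod_{j\ge0}\big(1-Ce^{Cm_j-cm_j^2}\big)\ge\tfrac34p(u)
\]
if $A$ is large. This handles $\xi\ge0$. Symmetry and a union bound finish the proof.
\end{proof}

\begin{lemma}\label{l:parabola}
There are $\eta,\sigma_0>0$ such that for all large $u$ and all $\sigma\in[\sigma_0,u]$,
\[
\P\Big(Z(\xi)\le\eta\sqrt\sigma+\frac{\xi^2}{2\sigma}\ \ \forall\xi\in\R\Big)\le p(u)e^{-\eta\sqrt\sigma/4}.
\]
\end{lemma}
\begin{proof}
We first claim that there is a constant $C_2$ such that, for all large $v$,
\begin{equation}\label{e:low}
\P\big(\wt\ca_2(y)\le-v+y^2/2\ \ \forall y\big)\ge e^{-C_2v^3}.
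\end{equation}
By \cite[Theorem 1.1]{BB24}, $\sup_y(\wt\ca_2(y)-y^2/4)$ is finite. So for some $b_0>0$ the event $\{\wt\ca_2(y)\le b_0+y^2/4\ \forall y\}$ has probability at least $\frac12$. By \eqref{e:var0}, the event $\{\wt\ca_2(y)\le y^2-3v-2b_0\ \forall y\}$ has probability at least $e^{-Cv^3}$. Averaging these two barriers with weights $\frac23$ and $\frac13$ gives the barrier in \eqref{e:low}. The claim follows by association.

Let $E$ be the event in the lemma. Put $\tau=\sigma\lambda^{-3}$ and $v=3\eta\sigma^{1/6}$. On $E$ we have $\ca(x)\le-u+\eta\sqrt\sigma/\lambda+x^2/(2\tau)$ for all $x$. If the independent event in \eqref{e:low} also occurs, then the supremum in \eqref{e:var} is at most
\[
r:=-u+\eta\sqrt\sigma/\lambda-v\tau^{1/3}=-u-2\eta\sqrt\sigma/\lambda .
\]
Since $|r|\tau\le2u^2\lambda^{-3}=o(1/\lambda)$, for large $u$ we have
\[
r(1+2\tau/\beta)^{-1/3}\le r+|r|\tau\le-u-\eta\sqrt\sigma/\lambda.
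\]
By \eqref{e:var} and $-p'/p\sim\lambda$, it follows that
\[
\P(E)\,e^{-27C_2\eta^3\sqrt\sigma}\le p(u+\eta\sqrt\sigma/\lambda)\le p(u)e^{-\eta\sqrt\sigma/2}.
\]
Choose $\eta$ with $27C_2\eta^2\le\frac14$, and then $\sigma_0$ so large that \eqref{e:low} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:short} for $X=-\ca$]
Let $\gamma(t)=\P(Z(t)\le0\mid Z(0)\le0)$. The covariance is at most $p(u)\gamma(t)$, and $\gamma$ is nonincreasing on $[0,\infty)$ by Lemma \ref{l:mono}. So it suffices to bound $\gamma(t)$ for $t_0\le t\le u$, where $t_0$ is a large constant. Put
\[
\sigma=t^{7/8},\qquad\Sigma=\{\pm j^{5/2}:j\in\Z,\ 0\le j\le t^{2/5}\}\subset[-t,t],
\]
so that $|\Sigma|\le3t^{2/5}$. For $z\in\Sigma$ let
\[
D_z=\{Z(z)\le0\},\qquad E_z=D_z\cap\{Z(\xi)\le A(1+|\xi-z|)^{11/10}\ \forall\xi\}.
\]
Repeated use of Lemma \ref{l:bk} with $D=D_0$ gives $\P(\bigcap_zD_z)\ge p(u)\gamma(t)^{|\Sigma|}$. Next we intersect with the events $E_z$ one at a time, using Lemma \ref{l:bk} with $D=D_z$ and Lemma \ref{l:cone}. We obtain
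\begin{equation}\label{e:cheap}
\P\Big(\bigcap_{z\in\Sigma}E_z\Big)\ge p(u)\big(\gamma(t)/2\big)^{3t^{2/5}} .
\end{equation}

On this event $Z(\xi)\le\psi(\xi):=A(1+\operatorname{dist}(\xi,\Sigma))^{11/10}$ for all $\xi$. For $|\xi|\le t$ we have $\operatorname{dist}(\xi,\Sigma)\le C(1+|\xi|)^{3/5}$, and so $\psi(\xi)\le C(1+|\xi|)^{33/50}$. If $t_0$ is large, we therefore have the following bounds.
\begin{itemize}
\item For $|\xi|\le\sigma^{3/4}$: $\psi(\xi)\le C\sigma^{99/200}\le\eta\sqrt\sigma$.
\item For $\sigma^{3/4}\le|\xi|\le t$: $\psi(\xi)\le\frac12|\xi|^{2/3}\le\xi^2/(2\sigma)$.
\item For $|\xi|\ge t$: $\psi(\xi)\le\frac12|\xi|^{9/8}\le\xi^2/(2\sigma)$.
\end{itemize}
So the event in \eqref{e:cheap} is contained in the event of Lemma \ref{l:parabola}. Comparing the two bounds gives
\[
\gamma(t)\le2\exp\big(-\tfrac{\eta}{12}t^{7/16-2/5}\big).
\]
Since $\frac7{16}-\frac25=\frac3{80}>\frac1{30}$, the proof is complete.
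\end{proof}

\section{The constant $\ch$: Proof of Theorem \ref{t:valley}, (iii)}\label{s:H}
As $\ch$ does not depend on $\beta$, we take $X=-\ca_2$. Let $x_1>x_2$ be the two highest points of the Airy point process. Put $y=\lambda(x_1+u)$ and $g=\lambda(x_1-x_2)$.

\begin{lemma}\label{l:gap}
There is a probability measure $\varrho$ on $(0,\infty)$ such that, on each set $\{y\le a\}$, the law of $(y,g)$ divided by $p(u)$ converges weakly to $e^y\,dy\otimes\varrho$.
\end{lemma}
\begin{proof}
Given $x_1\le r$, the points $x_i-r$ form a determinantal process on $(-\infty,0]$ with kernel $R_r$. This follows by taking a Schur complement in the generating functional. Take $r=-u+a/\lambda$. By Proposition \ref{p:res}, (iii), the points $\lambda(x_i-r)$ converge to the Bessel process with kernel $\mathsf B$. That process is simple and has infinitely many points. So the conditional law of $g$ tends to the law $\varrho$ of its first gap, whatever the value of $a$. Since $\P(y\le a)/p(u)\to e^a$ for every $a$, the lemma follows.
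\end{proof}

\begin{proof}[Proof of Theorem \ref{t:valley}, (iii)]
Fix $a>1$, $\vep>0$, and a smooth nonzero function $\kappa\ge0$ supported in $(0,1)$. Define
\[
\psi(y,g)=\min\Big(1,\frac{(e^{-y}-e^{-a})_+}{1-e^{-a}}\Big)+\vep\kappa(y)\arctan g,\qquad f(x_1,x_2)=\psi(y,g).
\]
Then $f$ is bounded and Lipschitz, and its gradient is continuous off a null set. Moreover $f=1$ on $\{x_1<-u\}$ and $f=0$ on $\{y\ge a\}$.

Consider the stationary Dyson Brownian motion of the $N\times N$ GUE in edge coordinates, with time normalised so that each eigenvalue has quadratic variation $2s$. It is a reversible diffusion with Dirichlet form $\E|\nabla f|^2$. As $N\to\infty$, its top eigenvalue converges to $\ca_2$ in finite dimensional distributions \cite{J03,TW04}, and its top two eigenvalues at a fixed time converge to $(x_1,x_2)$.

Let $\tau_N$ be the first time that the top eigenvalue is below $-u$. For $\alpha>0$, the quantity $\alpha\E e^{-\alpha\tau_N}$ is the $\alpha$-capacity of the open set $\{x_1<-u\}$. The Dirichlet principle \cite[Sections 2.1 and 4.2]{FOT11} therefore gives, for the $N\times N$ system,
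\[
\E e^{-\alpha\tau_N}\le\E f^2+\alpha^{-1}\E|\nabla f|^2 .
\]
Let $\tau=\inf\{s\ge0:\ca_2(s)<-u\}$. By continuity of paths, $\P(\tau<s)\le\liminf_N\P(\tau_N<s)$ for every $s$. So the same inequality holds for $\tau$ and the Airy point process.

Take $\alpha=A\mu(u)$ with $A>0$, and let $u\to\infty$. By Theorem \ref{t:exp}, $\mu(u)\tau$ converges to an Exp$(1)$ variable. Also $\E f^2=O(p(u))$. By Lemma \ref{l:gap},
\[
\frac1{1+A}\le\frac{\mathcal I}{A\ch},\qquad\mathcal I:=\iint\big[(\partial_y\psi+\partial_g\psi)^2+(\partial_g\psi)^2\big]e^y\,dy\,\varrho(dg).
\]
Letting $A\to\infty$ gives $\ch\le\mathcal I$. Since $\int\kappa'=0$, expanding the square yields
\[
\mathcal I=\frac{1-2\vep c_0}{1-e^{-a}}+C_0\vep^2,\qquad c_0=\int\kappa(y)\,dy\int\frac{\varrho(dg)}{1+g^2}>0,
\]
where $C_0$ does not depend on $a$ or $\vep$. Let $a\to\infty$ and take $\vep$ small to conclude that $\ch<1$.
\end{proof}

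\end{document}
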